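\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\par\noindent{\it Proof.}}{\hfill$\square$\par\medskip}
\newcommand{\lam}{\lambda}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\newcommand{\nn}{\mathfrak n}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}

\begin{document}

\title{A finite rule for the constituents of iterated tensor product
representations of the symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $d$, and consider a tensor product of arbitrarily many irreducible
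representations of $\Sn$ whose diagrams have at most $d$ rows. We prove that,
for large $n$, all but boundedly many factors can be replaced by products of
hook representations without changing the set of constituents with at most $d$
rows. We also prove that one finite list generates all such constituents, for
every $n$ and every number of factors. Consequently, their occurrence is
decidable in deterministic polynomial time, and there is a saturation factor
which does not depend on the number of factors.
\end{abstract}

\section{Introduction}

Let $G$ be a finite or a complex reductive group, with irreducible
representations $L(\lam)$. A first question about a product
$$
L(\lam^1)\otimes L(\lam^2)\otimes\cdots\otimes L(\lam^m)
$$
is which $L(\nu)$ it contains. For $G=GL(d,\C)$, the saturation theorem of
Knutson and Tao \cite{KT} reduces this question to linear programming, for all
$m$ at once.

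Now let $G$ be the symmetric group $\Sn$. For $m=2$, the multiplicities are the
Kronecker coefficients. Remmel \cite{Remmel} and Rosas \cite{Rosas} computed
them for two hook factors. When two of the three partitions are arbitrary,
positive rules are known if the third is a hook, by Hayashi \cite{Hayashi} and
Blasiak \cite{Blasiak}, or has two rows, by Lauda and Panova \cite{LP}.
Saturation fails, and Ikenmeyer, Mulmuley and Walter \cite{IMW} showed that
deciding whether a coefficient is positive is NP-hard.

More is known if all diagrams have at most $d$ rows and $m$ is fixed. The
nonzero coefficients are then indexed by a finitely generated monoid, as
conjectured by Klyachko \cite{Klyachko} and proved by Christandl, Harrow and
Mitchison \cite{CHM}. They can be computed in polynomial time, by Christandl,
Doran and Walter \cite{CDW}. Both results come from the invariant theory of a
tensor power of $\C^d$, whose dimension is exponential in $m$, and neither is
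uniform in $m$. For $d=2$ and all $m$, the cone spanned by the monoid is given
by the polygon inequalities of Higuchi, Sudbery and Szulc \cite{HSS}. The
cone, however, does not determine whether a given coefficient vanishes.

In this paper, we show that the exact nonvanishing problem has a finite answer
for each $d$, uniformly in $n$ and $m$. Call a tuple $(\lam^1,\ldots,\lam^m)$
of partitions of $n$ with at most $d$ rows {\it admissible} if
$\bigotimes_iL(\lam^i)$ has a nonzero invariant vector. Thus $L(\nu)$ occurs in
this product exactly when $(\lam^1,\ldots,\lam^m,\nu)$ is admissible. We prove
the following, with constants $M,D,Q$ depending only on $d$.
\begin{quote}
(1) Let $n\ge M$. For each $k=2,\ldots,d$, keep $M$ factors having the most
columns of length $k$. Replace every other factor by a product of hook
representations, one $L(n-k+1,1^{k-1})$ for each of its columns of length $k$.
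This does not change admissibility (Theorem \ref{ThmHook}).

(2) Every admissible tuple is a sum of admissible tuples with $n\le D$.
Moreover, the admissible tuples are exactly those obtained from one finite list
by concatenation, permutation and addition (Theorem \ref{ThmGen}).

(3) Admissibility is decidable in deterministic polynomial time, with $m$ part
of the input and the partitions written in binary. If some positive multiple of
a tuple is admissible, so is its $Q$-th multiple (Theorem \ref{ThmAlg}).
\end{quote}
These results concern occurrence. We do not obtain a positive rule for the
multiplicities, which remains open for three rows, and our proof gives no
explicit values of $M,D,Q$.

The proof has three steps. We first show that products of hooks give a finitely
generated monoid, in which the numbers of hook factors are coordinates. As in
\cite{Hayashi}, we work with the exterior powers $\Lambda_a(\C^n)$ for this
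purpose. Next, we show that the cone of admissible tuples is cut out by
inequalities each of which treats all but $2d^4$ factors alike. Finally, we pass
from the cone to the monoid: we merge the factors into boundedly many groups,
and remove an admissible tuple of bounded size so that what remains is divisible
by a saturation factor.

\section{Preliminaries}

\subsection{Partitions and tuples}

We fix $d\ge2$ and put $\N=\Z_{\ge0}$. Let $\PP_{n,d}$ be the set of partitions
of $n$ with at most $d$ rows. The letter $k$ always ranges over $2,\ldots,d$.
For $\lam\in\PP_{n,d}$, let $c_k(\lam)=\lam_k-\lam_{k+1}$ be the number of its
columns of length $k$. We call these columns {\it long}. The map
$\lam\mapsto c(\lam)=(c_2(\lam),\ldots,c_d(\lam))$ identifies $\PP_{n,d}$ with
$$
\Bigl\{c\in\N^{d-1}\Bigm|\sum_kkc_k\le n\Bigr\}.
$$
The {\it row} $(n)$ has no long column. The {\it $k$-hook} $(n-k+1,1^{k-1})$ has
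exactly one, of length $k$.

A {\it tuple} of {\it degree} $n$ is a finite family $\bl=(\lam^i)_{i\in I}$ in
$\PP_{n,d}$. We regard it as the integer vector $(n;(c(\lam^i))_{i\in I})$. The
sum of two such vectors corresponds to the rowwise sum of partitions. We enlarge
$I$ freely by adjoining rows.

For $S\subseteq I$, the {\it $S$-profile} of $\bl$ is the vector
$$
\bigl(n;\,(c(\lam^i))_{i\in S};\,T\bigr),\qquad
T=(T_2,\ldots,T_d)=\sum_{i\notin S}c(\lam^i).
$$
We write $|T|=\sum_kT_k$. We denote by $\bl_S$ the tuple consisting of the
$\lam^i$ $(i\in S)$ and of $T_k$ copies of the $k$-hook for each $k$. It has the
same $S$-profile as $\bl$. We say that $S$ is {\it $j$-leading} if $S=I$ or if,
for each $k$, it contains $j$ indices carrying the $j$ largest values of
$c_k(\lam^i)$. Ties may be broken arbitrarily.

\subsection{Monoids}

The {\it cone} of a submonoid of $\N^r$ is the set of its nonnegative rational
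linear combinations. We use the following standard consequences of Gordan's
lemma (see \cite{BG}, Chapter 2).

\begin{lemma}\label{Gordan}
{\rm(1)} A submonoid of $\N^r$ is finitely generated if and only if its cone is.\\
{\rm(2)} Finite generation is preserved by finite products, finite intersections
and coordinate projections, and by imposing finitely many homogeneous rational
linear equations and weak inequalities.\\
{\rm(3)} For a finitely generated submonoid $\Gamma$, there is an integer $Q\ge1$
such that $Qz\in\Gamma$ for every integer point $z$ of its cone.
\end{lemma}

We call such a $Q$ a {\it saturation factor} of $\Gamma$.

\subsection{Representations}

Let $L(\lam)$ be the simple $\C\Sn$-module labeled by $\lam$. It is self-dual.
Let $\KK_m$ be the set of admissible tuples with $m$ members, including the zero
tuple. Put $V=(\C^d)^{\otimes m}$, and let $B\subset GL(d,\C)^m$ be the product
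of the groups of lower triangular matrices. By Schur--Weyl duality, $\bl$ is
admissible if and only if there is a nonzero polynomial $f$ on $V$ such that
\begin{equation}\label{HW}
f(bv)=\chi_\bl(b)f(v)\quad(b\in B),\qquad
\chi_\bl(b)=\prod_{i,a}(b_i)_{aa}^{\lam^i_a}.
\end{equation}
These polynomials span the algebra of invariants of the unipotent radical of
$B$, which is a finitely generated domain. Hence $\KK_m$ is a finitely generated
monoid (cf.\ \cite{CHM}). The same holds for the Littlewood--Richardson monoid of
any fixed number of factors and rows.

To {\it split} a member $\lam$ of a tuple is to replace it by partitions
$\alpha^1,\ldots,\alpha^r$ of $n$ with $\sum_jc(\alpha^j)=c(\lam)$. If $\bl$
arises from $\bmu$ by splitting members, we call $\bmu$ a {\it merger} of $\bl$.

\begin{lemma}\label{Split}
Splitting preserves admissibility. In particular, if $\bl$ is admissible, so is
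$\bl_S$.
\end{lemma}

\begin{proof}
If $c(\lam)=c(\alpha)+c(\beta)$, then $(\lam,\alpha,\beta)$ is a sum of the
admissible triples $((1^k),(1^k),(k))$, $((1^k),(k),(1^k))$ and
$((1),(1),(1))$. Hence $L(\lam)$ occurs in $L(\alpha)\otimes L(\beta)$.
\end{proof}

\section{Products of hooks}

For $0\le a<n$, put $H_a=L(n-a,1^a)$, and put $H_{-1}=0$. Then
$\Lambda_a(\C^n)\cong H_a\oplus H_{a-1}$.

The module $\bigotimes_j\Lambda_{a_j}(\C^n)$ has a basis, permuted up to sign,
indexed by the families $(A_j)$ of subsets of $\{1,\ldots,n\}$ with
$|A_j|=a_j$. For a set $J$ of indices, let $n_J$ be the number of points which
lie in $A_j$ exactly for $j\in J$. We call the set of these points the
{\it cell} of $J$. The orbit of $(A_j)$ spans a direct summand with Frobenius
characteristic
\begin{equation}\label{Venn}
\prod_{|J|\ \mathrm{even}}h_{n_J}\prod_{|J|\ \mathrm{odd}}e_{n_J},
\end{equation}
where $h_u$ and $e_u$ are the complete and the elementary symmetric functions.

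\begin{lemma}\label{Lengthen}
Let $0\le p,q\le a$ and $n\ge3a+2$. Then every constituent of $H_p\otimes H_q$
occurs in $H_a\otimes H_a$.
\end{lemma}

\begin{proof}
Let $L(\lam)$ be a constituent. By \eqref{Venn}, we have $\lam_1\ge n-2a$ and
$\lam_3\le2$. If $\lam$ is a hook, we use the fact that $H_l$ occurs in
$H_a\otimes H_a$ whenever $0\le l\le2a<n$ (\cite{Remmel}; \cite{Rosas},
Theorem 3).

Otherwise, put $\alpha=(\lam_1-2,\lam_2-2)$ and
$\beta=(\lam'_1-2,\lam'_2-2)$, where $\lam'$ is the conjugate of $\lam$. By
\eqref{Venn}, the generating function for the multiplicities of $L(\lam)$ in the
modules $\Lambda_i(\C^n)\otimes\Lambda_j(\C^n)$ is the hook Schur function
$s_\lam(1,uv\,|\,u,v)$. By the factorization formula of Berele and Regev
\cite{BR}, it equals $uv(1+u)^2(1+v)^2s_\alpha(1,uv)s_\beta(u,v)$. Hence
$$
\sum_{i,j}[H_i\otimes H_j:L(\lam)]\,u^iv^j
=uv(1+u)(1+v)\,s_\beta(u,v)\sum_{t=\alpha_2}^{\alpha_1}(uv)^t .
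$$
Comparing degrees gives $2+2\alpha_2+|\beta|\le p+q\le2a$. Put
$b=\lceil|\beta|/2\rceil$. Then $1+b+\alpha_2\le a$ and
$\alpha_1=n-4-\alpha_2-|\beta|\ge a$. Since $(uv)^b$ occurs in
$(1+u)(1+v)s_\beta(u,v)$, the term $t=a-1-b$ contributes $(uv)^a$.
\end{proof}

Fix an integer $E\ge1$. Let $\mathcal H_E$ be the set of pairs $(\rho,T)$, where
$\rho$ is a partition of some $n\ge1$ with at most $E$ rows, $T\in\N^{d-1}$, and
$L(\rho)$ occurs in $\bigotimes_kH_{k-1}^{\otimes T_k}$. Here we require $T_k=0$
for $k>n$.

\begin{lemma}\label{HookCone}
There is a finitely generated monoid $\mathcal H'_E\supseteq\mathcal H_E$ such
that each $(\rho,T)\in\mathcal H'_E$ with $|\rho|>0$ has a positive multiple in
$\mathcal H_E$.
\end{lemma}

\begin{proof}
A {\it label} is a pair $(u,w)$ with $1\le u<d$ and $w\in\{1,2,3\}$. A
{\it $k$-pattern} is a multiset $P$ of labels whose first entries sum to at most
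$k-1$, and in which at most one label has $w=1$. Let $P(u,w)$ be the
multiplicity of $(u,w)$ in $P$. There are finitely many patterns.

Consider the data consisting of $T\in\N^{d-1}$, numbers
$n_0,b_{u,w},z_{k,P}\in\N$, and partitions $\rho,\sigma^{u,w}$ with at most $E$
rows, subject to the following conditions:
\begin{quote}
(a) $\sum_Pz_{k,P}=T_k$ and $\sum_{k,P}z_{k,P}P(u,w)=w\,b_{u,w}$.\\
(b) $|\sigma^{u,w}|=u\,b_{u,w}$, and $\sigma^{u,w}_1\le b_{u,w}$ if $w$ is odd.\\
(c) $s_\rho$ occurs in $h_{n_0}\prod_{u,w}s_{\sigma^{u,w}}$.
\end{quote}
By Lemma \ref{Gordan} (2), they form a finitely generated monoid. Let
$\mathcal H'_E$ be its projection to $(\rho,T)$.

Let $(\rho,T)\in\mathcal H_E$. Then $s_\rho$ occurs in \eqref{Venn} for a family
$(A_j)$ having $T_k$ sets of size $k-1$. For each $J\ne\emptyset$ with $n_J>0$,
put $w=1$ if $|J|=1$, and otherwise let $w\in\{2,3\}$ have the parity of $|J|$.
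Give the cell the label $(n_J,w)$, and record this label at $w$ distinct members
of $J$. The labels recorded at a set of size $k-1$ form a $k$-pattern. Let
$z_{k,P}$ count the sets with each pattern, let $b_{u,w}$ count the cells with
each label, and put $n_0=n_\emptyset$. Then (a) holds. Conditions (b) and (c)
hold for suitable constituents $s_{\sigma^{u,w}}$ of $h_u^{b_{u,w}}$ ($w=2$) and
of $e_u^{b_{u,w}}$ ($w=1,3$). Thus $\mathcal H_E\subseteq\mathcal H'_E$.

Conversely, take data satisfying (a)--(c) with $n=|\rho|>0$, and let $R$ be a
large even integer. The function $s_{R\sigma^{u,2}}$ occurs in
$h_u^{Rb_{u,2}}$, since $\sigma^{u,2}$ has at most $Rb_{u,2}$ rows. For odd $w$,
the function $s_{R\sigma^{u,w}}$ occurs in $e_u^{Rb_{u,w}}$ by (b). Hence
$s_{R\rho}$ occurs in
\begin{equation}\label{Big}
h_{Rn_0}\prod_uh_u^{Rb_{u,2}}e_u^{R(b_{u,1}+b_{u,3})}.
\end{equation}
We realize \eqref{Big} in the form \eqref{Venn}. Take $z_{k,P}$ indices $j$ of
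type $(k,P)$ and $b_{u,w}$ symbols $x$ with label $(u,w)$. By (a), we can attach
to each $x$ a list $j(x,1),\ldots,j(x,w)$ of indices, possibly with repetitions,
so that each index receives the labels of its pattern. Choose pairwise distinct
powers of two $\theta(x,t)$. For large $R$, the differences
$\theta(x,t)-\theta(x,t')$ with $t\ne t'$ are nonzero and pairwise distinct
modulo $R$. For $r\in\Z/R\Z$, put
$$
J(x,r)=\{(j(x,t),\,r+\theta(x,t))\mid1\le t\le w\}.
$$
This set has $w$ elements. The sets $J(x,r)$ are pairwise distinct: for $w\ge2$
the differences determine $x$ and $r$, and for $w=1$ we use the definition of a
pattern. Give $J(x,r)$ a cell of $u$ points, and give $\emptyset$ a cell of
$Rn_0$ points. We obtain subsets $A_{(j,r)}$ of a set of $Rn$ points, for which
\eqref{Venn} equals \eqref{Big}. The size of $A_{(j,r)}$ does not depend on $r$,
and it is at most $k-1$ if $j$ has type $(k,P)$. Since $R$ is even, we can pair
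off equal exterior powers. Lemma \ref{Lengthen} now gives
$(R\rho,RT)\in\mathcal H_E$.
\end{proof}

Fix a positive integer $C$, to be specified in Lemma \ref{Dense}. Let $\Gamma_s$
be the set of $S$-profiles of admissible tuples, with any number of members, such
that $S=\{1,\ldots,s\}$ and $|T|\le Cn$. It is a monoid.

\begin{theorem}\label{GammaFG}
The monoid $\Gamma_s$ is finitely generated.
\end{theorem}

\begin{proof}
Put $E=d^s$. By Schur--Weyl duality, the constituents of
$\bigotimes_{i\in S}L(\lam^i)$ have at most $E$ rows. By Lemma \ref{Split}, a
nonzero vector with $|T|\le Cn$ lies in $\Gamma_s$ if and only if some
constituent $L(\rho)$ of this product satisfies $(\rho,T)\in\mathcal H_E$.
Replace $\mathcal H_E$ by $\mathcal H'_E$ in this description. By
Lemma \ref{Gordan} (2) and the finite generation of $\KK_{s+1}$ for $E$ rows, we
get a finitely generated monoid. It has the same cone as $\Gamma_s$ by
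Lemma \ref{HookCone}. The assertion follows from Lemma \ref{Gordan} (1).
\end{proof}

\section{A reduction to boundedly many factors}

\subsection{Dense tuples}

\begin{lemma}\label{Dense}
There are integers $C$ and $n_1$, depending only on $d$, with the following
property. A tuple of degree $n\ge n_1$ having more than $Cn$ long columns in
total is a sum of at least two nonzero admissible tuples.
\end{lemma}

\begin{proof}
Put $l=3\cdot d!$, and let $l\le l'\le(d+2)l$. Every element of $\PP_{l',d}$
other than the row labels a faithful character $\chi$ of $\mathfrak S_{l'}$.
Since the center is trivial, $|\chi(\sigma)|<\chi(1)$ for $\sigma\ne1$. The
identity therefore dominates in the average of a long product of such
characters. So there is $C_0$ such that a tuple of any of these degrees is
admissible as soon as $C_0$ of its members are not rows. Put $C=C_0+1$.

Any partition with at most $d$ rows and at least $dl$ boxes, other than a row,
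has a summand of size $l$ which is not a row. Indeed, if its columns of some
length $k$ contain $l$ or more boxes, take $l/k$ of them. Otherwise it has more
than $l$ columns of length one, and we take one long column together with some
of these.

Let $n$ be large and put $q=\lfloor n/l\rfloor-d-1\ge n/(2l)$. A member has at
most $n/2$ long columns, so at least $C_0$ members are not rows. In $C_0$ of them,
set one long column aside. Then remove $q$ summands of size $l$ successively from
each member, choosing a summand other than a row as long as a long column is
available. What is left, including the columns set aside, is an admissible tuple
of degree $n-ql$.

A member with $t$ available long columns yields at least $\min(q,t/l)=t/l$
summands other than rows. There are thus at least $(Cn-C_0)/l\ge C_0q$ such
summands in all. List them member by member, and deal them cyclically to $q$
tuples of degree $l$, filling the other places with rows. No tuple receives two
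summands of one member, and each receives at least $C_0$ summands. Hence all $q$
tuples are admissible.
\end{proof}

From now on $C$ has this value. We call a tuple {\it dense} if it has more than
$Cn$ long columns.

\subsection{Inequalities}

Put $K=2d^4$.

\begin{lemma}\label{Ineq}
Suppose that no positive multiple of $\bl$ is admissible. Then there are rational
numbers $\varphi_1,\varphi_k$ and $f_{tk}\ge0$ $(1\le t\le K)$ such that
\begin{equation}\label{Slots}
\varphi_1n+\sum_k\varphi_k\sum_ic_k(\mu^i)\ \ge\
\sum_{t=1}^K\sum_kf_{tk}\,c_k(\mu^{i_t})
\end{equation}
holds for every admissible tuple $\bmu$, of any degree $n$ and with any number of
members, and for all distinct $i_1,\ldots,i_K$, but fails for $\bl$ (with rows
adjoined) and some distinct $i_1,\ldots,i_K$.
\end{lemma}

The proof is postponed to Sect.\ \ref{ProofIneq}.

For each $s\ge K$, fix a finite set of generators of $\Gamma_s$. Fix also an
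integer $N=N(s)\ge\max(K,Cd)$ such that $|T|\le N$ for each generator. By
Lemma \ref{Split}, each generator is the profile of an admissible tuple whose
members outside $S$ are at most $N$ hooks. Given a set $G$ of indices outside
$S$, a {\it placement} of the generator is a tuple indexed by $S\amalg G$, obtained
by putting these hooks at distinct indices of $G$ and rows at the others. Every
placement is admissible.

For $x=(n;(c^i)_{i\in S};T)\in\Gamma_s$, let $a_k(x)$ be the $K$-th largest of the
numbers $c^i_k$ $(i\in S)$, and put
$$
B_k(x)=\max\{a_k(x),\,T_k/N\}.
$$

\begin{lemma}\label{Criterion}
Let $x\in\Gamma_s$, and write $T=\sum_{g\in G}c^g$ with $c^g\in\N^{d-1}$. Suppose
that $c^g_k\le B_k(x)/d$ for all $g$ and $k$. Then
$(n;(c^i)_{i\in S\amalg G})$ is a tuple, and it has an admissible positive
multiple.
\end{lemma}

\begin{proof}
We have $a_k(x)\le n/k$ and $T_k/N\le n/d$. Hence $\sum_kkc^g_k\le n$, and the
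vector is a tuple $\bl$.

Write $x$ as a sum of generators. Place each of them on
$\{2,\ldots,d\}\times\Z/N\Z$, with its $k$-hooks in $\{k\}\times\Z/N\Z$. Add these
placements together with all their cyclic shifts. We get an admissible tuple
$\bmu$ with profile $Nx$, in which $c_k(\mu^{(k,j)})=T_k$ for every $j$. Thus, for
each $k$, at least $K$ members of $\bmu$ satisfy $c_k\ge NB_k(x)$.

Suppose that $\bl$ has no admissible positive multiple, and take an inequality
\eqref{Slots} which it violates at $i_1,\ldots,i_K$. We choose distinct indices
$j_1,\ldots,j_K$ for $\bmu$. First put $j_t=i_t$ whenever $i_t\in S$. For each
remaining $t$, let $k$ maximize $f_{tk}c^{i_t}_k$, and let $j_t$ be an unused
index with $c_k(\mu^{j_t})\ge NB_k(x)\ge Nd\,c^{i_t}_k$. In both cases
$$
\sum_kf_{tk}\,c_k(\mu^{j_t})\ge N\sum_kf_{tk}\,c^{i_t}_k .
$$
The left-hand side of \eqref{Slots} for $\bmu$ is $N$ times that for $\bl$. So
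$\bmu$ violates \eqref{Slots} too, a contradiction.
\end{proof}

\subsection{Mergers}

\begin{proposition}\label{Merge}
For each $r$ in an infinite set of positive integers, let $\bl(r)$ be a tuple
which is not dense. Suppose that $\bl(r)_{S_r}$ is admissible for some
$r$-leading set $S_r$. Then there is $m_0$ such that infinitely many $\bl(r)$
have an admissible merger with $m_0$ members.
\end{proposition}

\begin{proof}
We omit $r$ from the notation, take $r$ large, and pass to subsequences finitely
many times. Limits and the word ``bounded'' refer to $r\to\infty$.

\smallskip\noindent{\it Step 1: the set $S$.}
For each $k$, we may assume that the number of members with $c_k>0$ is either
bounded or tends to infinity. In the second case we call $k$ {\it active}. Let
$a_k$ be the $K$-th largest value of $c_k(\lam^i)$, and let $R_k$ be the sum of
the values other than the $K$ largest. For active $k$ we have $a_k\ge1$, and we
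may assume that $R_k/a_k$ is either bounded or tends to infinity.

Fix a large $j\ge K$, and take a $j$-leading set $S\subseteq S_r$ with at most $dj$
elements. We may assume that $s=|S|$ is constant. Put $N=N(s)$. By
Lemma \ref{Split}, the $S$-profile $x$ of $\bl$ lies in $\Gamma_s$, and
$a_k(x)=a_k$. Put $B_k=B_k(x)$. If $k$ is inactive, then $T_k=0$, provided that
$j$ was chosen large enough. If $k$ is active, then $T_k\to\infty$, so
$B_k\to\infty$. We claim that, again for large enough $j$,
\begin{equation}\label{Small}
c_k(\lam^i)\le B_k/(4d)\qquad(i\notin S).
\end{equation}
If $R_k/a_k$ is bounded, this follows from $c_k(\lam^i)\le R_k/(j+1-K)$. If
$R_k/a_k\to\infty$, it holds for any fixed $j$, because $c_k(\lam^i)\le a_k$ and
$T_k\ge R_k-sa_k$.

\smallskip\noindent{\it Step 2: the merger.}
Run through the indices outside $S$ and collect them into groups, closing a group
as soon as its sum of $c_k$ exceeds $B_k/(4d)$ for some $k$. Since $T_k\le NB_k$,
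there are at most $4d^2N+1$ groups. By \eqref{Small}, the vector
$c^g=\sum_{i\in g}c(\lam^i)$ of a group $g$ satisfies
\begin{equation}\label{Group}
c^g_k\le B_k/(2d).
\end{equation}
For each active $k$, there is a group in which the number of members with $c_k>0$
tends to infinity. Cut it into $N+1$ groups with the same property. Doing this
for each active $k$ in turn, and passing to a subsequence, we obtain groups
indexed by a fixed finite set $G$ which satisfy \eqref{Group} and the following
condition. For each active $k$, at least $N+1$ groups $g$ are {\it $k$-large}, in
the sense that $c^g_k\to\infty$.

By Lemma \ref{Criterion}, the $\lam^i$ $(i\in S)$ and the $c^g$ $(g\in G)$ form a
tuple $\bmu$. It is a merger of $\bl$ with $m_0=s+|G|$ members. It remains to show
that $\bmu$ is admissible. Let $Q$ be a saturation factor of $\KK_{m_0}$.

\smallskip\noindent{\it Step 3: the residues.}
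We construct an admissible tuple $\bnu$ of bounded degree with
$\bnu\equiv\bmu\pmod Q$. Write $x=\sum_\gamma n_\gamma\gamma$ in terms of the
generators of $\Gamma_s$. We may assume that each $n_\gamma$ is constant or tends
to infinity. A generator with $n_\gamma>0$ has $k$-hooks only for active $k$. Call
a placement of it on $G$ {\it safe} if each $k$-hook sits at a $k$-large group.
Safe placements exist, since there are at most $N$ hooks to place.

Let $\bnu_0$ be a sum of safe placements, in which each $\gamma$ is used
$(n_\gamma\bmod Q)$ times. Here and below, residues lie in $\{0,\ldots,Q-1\}$.
The profile of $\bnu_0$ is congruent to $x$ modulo $Q$.

For each active $k$, fix a $k$-large group $g_k$. Since $T_k\to\infty$, we can
also fix a generator $\gamma_k$ which has a $k$-hook and satisfies
$n_{\gamma_k}\to\infty$. Let $g\ne g_k$. As there are $N+1$ large groups for each
active length, $\gamma_k$ has a safe placement with a $k$-hook at $g_k$ and a row
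at $g$. Take $Q$ copies of it, and in one copy move this hook from $g_k$ to $g$.
Let $\bnu_{g,k}$ be the sum of these $Q$ placements. Modulo $Q$, its coordinate
$c_k$ is $1$ at $g$ and $-1$ at $g_k$, and all its other coordinates vanish. Put
$$
\bnu=\bnu_0+\sum_{k\ \mathrm{active}}\ \sum_{g\ne g_k}e_{g,k}\,\bnu_{g,k},
\qquad e_{g,k}=\bigl(c^g_k-c_k(\nu_0^g)\bigr)\bmod Q.
$$
Then $\bnu$ is admissible and has bounded degree. Its profile is congruent to $x$,
and $c_k(\nu^g)\equiv c^g_k$ for $g\ne g_k$. The congruence at $g_k$ follows from
the one for $T_k$. Hence $\bnu\equiv\bmu\pmod Q$.

\smallskip\noindent{\it Step 4: the difference.}
We have $c_k(\nu^g)\le c^g_k$ for all $g$ and $k$. Indeed, both sides vanish if
$k$ is inactive. If $g$ is $k$-large, the left side is bounded and the right side
tends to infinity. In the remaining case, $c_k(\nu^g)=c^g_k\bmod Q$.

The profile $x'$ of $\bmu-\bnu$ is a combination of the generators with
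coefficients in $\N$, since $n_{\gamma_k}\to\infty$. So $x'\in\Gamma_s$. As
$x-x'$ is bounded, $B_k(x')\ge B_k/2$ for active $k$. By \eqref{Group} and
Lemma \ref{Criterion}, the vector $\bmu-\bnu$ lies in the cone of $\KK_{m_0}$. It
is $Q$ times an integer point, so it is admissible. Therefore
$\bmu=\bnu+(\bmu-\bnu)$ is admissible.
\end{proof}

\subsection{The finite rule}

\begin{theorem}\label{ThmHook}
There is $M=M(d)$ with the following property. If $\bl$ is a tuple of degree
$n\ge M$ and $S$ is $M$-leading, then $\bl$ is admissible if and only if $\bl_S$
is. Moreover, the modules
$$
\bigotimes_{i\in I}L(\lam^i)\qquad\mbox{and}\qquad
\bigotimes_{i\in S}L(\lam^i)\otimes\bigotimes_{k=2}^dL(n-k+1,1^{k-1})^{\otimes T_k}
$$
have the same constituents with at most $d$ rows.
\end{theorem}

\begin{proof}
One implication is Lemma \ref{Split}. If the other failed for every $M$, there
would be, for each $r\ge n_1$, a nonadmissible tuple $\bl(r)$ of degree at least
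$r$ and an $r$-leading set $S_r$ with $\bl(r)_{S_r}$ admissible. These tuples are
not dense, by Lemma \ref{Dense}. By Proposition \ref{Merge}, one of them has an
admissible merger, which contradicts Lemma \ref{Split}. For the last assertion,
adjoin $\nu\in\PP_{n,d}$ to $\bl$ and its index to $S$. The enlarged set is still
$M$-leading.
\end{proof}

\begin{theorem}\label{ThmGen}
{\rm(1)} There is $D=D(d)$ such that, for every $m$, the monoid $\KK_m$ is
generated by tuples of degree at most $D$.\\
{\rm(2)} There is a finite set $\mathcal B_d$ of tuples such that a nonzero tuple
is admissible if and only if it is obtained from elements of $\mathcal B_d$ by
concatenating tuples of equal degree, permuting members and adding.
\end{theorem}

\begin{proof}
If (1) fails, there are admissible tuples $\bl(r)$ of degree at least $r$, none of
which is a sum of two nonzero admissible tuples. For large $r$ they are not dense.
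By Proposition \ref{Merge}, infinitely many have a merger $\bmu$ in one fixed
$\KK_{m_0}$. This monoid is finitely generated, so for large $r$ we can write
$\bmu=\bmu'+\bmu''$ with $\bmu',\bmu''$ nonzero and admissible.

Each long column of a member of $\bmu$ comes from a member of $\bl(r)$, and goes
to $\bmu'$ or to $\bmu''$. Split the members of $\bmu'$ and $\bmu''$ according to
the origin of their long columns. By Lemma \ref{Split}, we get two nonzero
admissible tuples whose sum is $\bl(r)$, a contradiction.

For (2), fix $1\le n\le D$, and record how often each $\alpha\in\PP_{n,d}$ occurs
in an admissible tuple of degree $n$. These vectors form a monoid under
concatenation. Since $(\alpha,\alpha)$ is admissible, its cone is the whole
orthant. It is therefore finitely generated, and we let $\mathcal B_d$ consist of
generators for all $n\le D$.
\end{proof}

\begin{theorem}\label{ThmAlg}
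{\rm(1)} For fixed $d$, admissibility of a tuple with any number of members,
written in binary, is decidable in deterministic polynomial time.\\
{\rm(2)} The monoids $\KK_m$ $(m\ge1)$ have a common saturation factor $Q=Q(d)$.
\end{theorem}

\begin{proof}
We may assume $M\ge n_1$. For $n<M$, we evaluate the average of the product of
the characters. Let $n\ge M$. A dense tuple is admissible. For any other tuple,
adjoin rows if necessary and find by sorting an $M$-leading set $S$ with exactly
$s=dM$ elements. By Theorem \ref{ThmHook}, the tuple is admissible if and only if
its $S$-profile lies in $\Gamma_s$. By Theorem \ref{GammaFG}, this is an integer
program in a fixed number of variables, which is solvable in polynomial time
\cite{Lenstra}. This proves (1).

Density and the property of being $M$-leading are unchanged by scaling. Hence any
saturation factor $Q\ge M$ of $\Gamma_s$ satisfies (2).
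\end{proof}

\begin{example}{\rm
Some factors must be kept in Theorem \ref{ThmHook}. For $t\ge2$, the module
$L(n-t,t)$ has no invariant vector, while $L(n-1,1)^{\otimes t}$ has one. The
lower bound on $n$ is needed as well. The module
$L(3,1)\otimes L(2,2)^{\otimes m}$ has no invariant vector for any $m$, since the
normal subgroup of order four fixes no vector in it. It acquires one when a
factor $L(2,2)$ is replaced by $L(3,1)^{\otimes2}$.
}\end{example}

\begin{example}{\rm
Let $\rho$ be a two-row partition of $t=t_1+\cdots+t_m$, and let $n\ge2t$. By
Young's rule, the multiplicity of $L(n-t,\rho_1,\rho_2)$ in
$\bigotimes_iL(n-t_i,t_i)$ is the Kostka number $K_{\rho,(t_1,\ldots,t_m)}$.
Computing this number from binary input is $\#$P-complete \cite{Narayanan}. So,
for $d\ge3$, Theorem \ref{ThmAlg} (1) decides the vanishing of numbers which are
$\#$P-hard to compute.
}\end{example}

\subsection{The construction of the inequalities}\label{ProofIneq}

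We now prove Lemma \ref{Ineq}. Fix a tuple $\bl$ of degree $n$ with no admissible
positive multiple. We may assume that it has $m>K$ members.

Let $y=(y_{i,a})$ be a rational $m\times d$ matrix, and put
$\langle y_i,\mu\rangle=\sum_ay_{i,a}\mu_a$. The standard basis of $V$ is indexed
by the sequences $(a_1,\ldots,a_m)$ in $\{1,\ldots,d\}$. We call such a sequence
{\it low} if $\sum_iy_{i,a_i}<1$. Let $V_-$ and $V_+$ be the spans of the low
basis vectors and of the others. Let $\nn_i$ be the space of strictly lower
triangular matrices acting on the $i$-th factor, and put
$\nn_S=\bigoplus_{i\in S}\nn_i$. We say that $y$ is {\it covering} if, for some
$v\in V_+$, the map
\begin{equation}\label{Tangent}
\nn_{\{1,\ldots,m\}}\to V_-,\qquad X\mapsto(Xv)_-
\end{equation}
is surjective, where the subscript denotes the projection along $V_+$. By generic
smoothness, this is equivalent to the density of $BV_+$ in $V$.

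The following form of the Hilbert--Mumford criterion is well known in the theory
of moment cones (cf.\ Ressayre \cite{Ressayre} and Vergne--Walter \cite{VW}). We
include the argument.

\begin{lemma}\label{HM}
{\rm(1)} If $y$ is covering, then $\sum_i\langle y_i,\mu^i\rangle\ge n'$ for every
$\bmu\in\KK_m$ of degree $n'$.\\
{\rm(2)} There is a covering $y$ such that $\min_ay_{i,a}=0$ for all $i$ and
$\sum_i\langle y_i,\lam^i\rangle<n$.
\end{lemma}

\begin{proof}
(1) A polynomial $f$ satisfying \eqref{HW} for $\bmu$ does not vanish identically
on $V_+$. So it contains a monomial of degree $n'$ in coordinates which are not
low. The $y$-weight of this monomial is $\sum_i\langle y_i,\mu^i\rangle$.

(2) Let $w$ be a lowest weight vector, with $bw=\chi_\bl(b)^{-1}w$, in an
irreducible representation $W$ of $GL(d,\C)^m$. If $F$ is a homogeneous invariant
of degree $R>0$ on $V^{\otimes n}\otimes W$, then $f(v)=F(v^{\otimes n}\otimes w)$
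satisfies \eqref{HW} for $R\bl$, and so vanishes. By the Hilbert--Mumford
criterion, for each $v\ne0$ some one-parameter subgroup drives
$v^{\otimes n}\otimes w$ to zero. Its parabolic subgroup shares a maximal torus
with $B$. We may therefore take it of the form $b\,t^zb^{-1}$, where $b\in B$ and
$t^z$ is diagonal with exponents $z_{i,a}$. Then $b^{-1}v$ lies in the span $V_z$
of the basis vectors with
$$
n\sum_iz_{i,a_i}>\sum_i\langle z_i,\lam^i\rangle .
$$
There are only finitely many subspaces $V_z$, so some $BV_z$ is dense. Adding a
constant to a row of $z$ does not change $V_z$. Hence we may assume
$\min_az_{i,a}=0$. The least weight $e$ occurring in $V_z$ is then positive, and
$y=z/e$ has $V_+=V_z$ and the required properties.
\end{proof}

Fix $y$ as in Part (2), and fix $v\in V_+$ for which \eqref{Tangent} is
surjective. We will use repeatedly that a vector in $\nn_iv$ has zero coordinate
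at every sequence with $a_i=1$.

\begin{lemma}\label{Core}
There is a set $S_0$ of at most $3d^2$ indices such that, for $i\notin S_0$, we
have $y_{i,1}=0$ and $y_{i,a}\ge1/2$ $(a\ge2)$.
\end{lemma}

\begin{proof}
Let $I_1$ be the set of $i$ for which at least two entries $y_{i,a}$ are less than
$1/2$. Let $I_2$ be the set of $i\notin I_1$ with $y_{i,1}\ne0$, and put
$S_0=I_1\cup I_2$. For $i\in I_2$, we have $y_{i,1}\ge1/2$ and
$\lam^i_1\ge n/d$. Since $\sum_i\langle y_i,\lam^i\rangle<n$, we get $|I_2|<2d$.

Fix a sequence of weight zero. For each pair in $I_1$, we obtain a different low
sequence by changing it at these two positions. All these sequences have $a_i=1$
outside $S_0$. So $\nn_{S_0}$ maps onto their span, and
$$
\binom{|I_1|}2\le(|I_1|+2d)\binom d2 .
$$
This forces $|I_1|<2d^2$, and hence $|S_0|\le3d^2$.
\end{proof}

By the lemma, a low sequence has $a_i\ne1$ for at most one $i\notin S_0$.
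Accordingly,
$$
V_-=U_0\oplus\bigoplus_{i\notin S_0}U_i,
$$
where $U_0$ is spanned by the low sequences with no such index, and $U_i$ by those
for which the index is $i$. Let $v_0$ be the component of $v$ on the sequences
equal to $1$ outside $S_0$. Let $v_i$ be its component on those which, outside
$S_0$, differ from $1$ exactly at $i$. The map \eqref{Tangent} has only the
following nonzero blocks:
\begin{quote}
(a) a map $\nn_{S_0}\to U_0$, determined by $v_0$;\\
(b) maps $\nn_{S_0}\to U_i$, determined by $v_i$;\\
(c) maps $\psi_i:\nn_i\to U_i$, determined by $v_0$ and $v_i$.
\end{quote}
Hence $\nn_{S_0}$ maps onto $\bigoplus_i\mathrm{Coker}\,\psi_i$. Let $S$ consist
of $S_0$ and of the indices $i$ for which $\psi_i$ is not surjective. Then
$$
|S|\le3d^2\Bigl(1+\binom d2\Bigr)\le K.
$$

\begin{lemma}\label{Copy}
Let $j_1,\ldots,j_r$ be any list of indices outside $S$, with repetitions allowed.
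The matrix with rows $y_i$ $(i\in S)$ and $y_{j_1},\ldots,y_{j_r}$ is covering.
\end{lemma}

\begin{proof}
In the new tensor space, take the vector with components $v_0$, $v_i$
$(i\in S\setminus S_0)$ and $v_{j_1},\ldots,v_{j_r}$ in the corresponding
positions, and with all other components zero. It has no low coordinates. Its map
\eqref{Tangent} consists of copies of the blocks (a)--(c). The image contains each
copy of $U_{j_t}$, because $\psi_{j_t}$ is surjective. Moreover, $\nn_S$ maps onto
$U_0\oplus\bigoplus_{i\in S\setminus S_0}U_i$, because the original map is
surjective and no other $\nn_j$ contributes to these summands.
\end{proof}

Put $\varphi_k=\min_{j\notin S}(y_{j,1}+\cdots+y_{j,k})$. For $j\notin S$, we have
$y_{j,1}=0$, and therefore
$\langle y_j,\mu\rangle=\sum_k(y_{j,1}+\cdots+y_{j,k})\,c_k(\mu)$. Let $\bmu$ be
any admissible tuple of degree $n'$ whose index set contains $S$. In the
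admissible tuple $\bmu_S$, assign to each $k$-hook a row $y_j$ attaining
$\varphi_k$. Lemmas \ref{Copy} and \ref{HM} (1) give
$$
\sum_{i\in S}\langle y_i,\mu^i\rangle
+\sum_{i\notin S}\sum_k\varphi_kc_k(\mu^i)-n'\ge0 .
$$
The tuple $\bl$ violates this inequality, by the choice of $y$ and $\varphi_k$. In
terms of columns, the inequality reads
$$
\varphi_1n'+\sum_{i\in S}\sum_k\alpha_{ik}c_k(\mu^i)
+\sum_{i\notin S}\sum_k\varphi_kc_k(\mu^i)\ge0
$$
for certain rational numbers $\varphi_1$ and $\alpha_{ik}$. It remains valid if
$\alpha_{ik}$ is replaced by $\min(\alpha_{ik},\varphi_k)$, since we may first
split off from $\mu^i$ the columns of each length $k$ with
$\alpha_{ik}>\varphi_k$. It is still violated by $\bl$. Now put
$f_{ik}=\varphi_k-\min(\alpha_{ik},\varphi_k)\ge0$, and adjoin $K-|S|$ zero rows
to $(f_{ik})$. As admissibility is invariant under permutations of the members, we
obtain \eqref{Slots}. This proves Lemma \ref{Ineq}.

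\end{document}
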